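\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{a4wide,amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\HH}{\mathrm{H}}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\ga}{\gamma}
\newcommand{\Ga}{\Gamma}
\newcommand{\ep}{\epsilon}

\begin{document}

\title{Symmetric periodic Reeb orbits via trigonometric polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Abreu, Liu and Macarini proved that a contact form on the standard sphere $S^{2n+1}$ which is invariant under a free unitary $\Z_p$-action has a symmetric closed Reeb orbit, and has two if it is dynamically convex. We give a short proof of both results without Floer theory, by studying a Rayleigh quotient on finite dimensional spaces of trigonometric polynomials. The index hypothesis turns out to be needed for one orbit only.
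\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $n\geq 1$, let $\langle\cdot,\cdot\rangle$ be the real inner product of $\C^{n+1}$ and let $\lambda_z(v)=\frac12\langle iz,v\rangle$ be the Liouville form. By a contact form on the unit sphere we mean $\alpha=f\lambda|_{S^{2n+1}}$ with $f$ smooth and positive. It is \emph{dynamically convex} if the Conley-Zehnder index satisfies $\mu(\ga)\geq n+2$ for all closed Reeb orbits $\ga$.

Every contact form has a closed orbit by a theorem of Rabinowitz \cite{Ra}, and conjecturally it has $n+1$ simple ones. A second orbit was found by Ekeland and Hofer \cite{EH} in the convex case and by Abreu and Macarini \cite{AM} in the dynamically convex case. For dynamically convex forms the bound was improved in \cite{GG}, and \c{C}ineli, Ginzburg and G\"urel \cite{CGG} have proved the conjecture.

We are concerned with orbits that respect a symmetry. Fix $p\geq 1$ and weights $\ell_0,\dots,\ell_n\in\{1,\dots,p\}$, and let $\Z_p$ act through
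\[
\psi=\operatorname{diag}\big(e^{2\pi i\ell_0/p},\dots,e^{2\pi i\ell_n/p}\big).
\]
A closed orbit of a $\psi$-invariant contact form is \emph{symmetric} if $\psi$ preserves its image. One symmetric orbit was obtained by Girardi \cite{Gi} for $p=2$ and by B\"ahni \cite{Bah} for even $p$. Two were obtained by Zhang \cite{Zha} for convex forms, and by Liu and Zhang \cite{LiZ} for dynamically convex forms when $p=2$. For weights coprime with $p$, Abreu, Liu and Macarini \cite{ALM} proved the following two theorems.

\begin{theorem}
\label{thm:existence}
Every $\psi$-invariant contact form on $S^{2n+1}$ has a symmetric closed orbit.
\end{theorem}

\begin{theorem}
\label{thm:multiplicity}
Every $\psi$-invariant dynamically convex contact form on $S^{2n+1}$ has at least two simple symmetric closed orbits.
\end{theorem}

The proofs in \cite{ALM} rest on the symplectic cohomology of the orbifold $\C^{n+1}/\Z_p$, Chen-Ruan cohomology, neck stretching, a toric computation of the equivariant symplectic homology of lens spaces, and Lusternik-Schnirelmann theory in Floer homology. Our purpose is to prove both theorems using only the Gysin sequence, Morse theory on a finite dimensional sphere, the Arzel\`a-Ascoli theorem and textbook properties of the Conley-Zehnder index. We do not need the weights to be coprime with $p$.

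The idea is to regard the times $T$ for which some orbit satisfies $\ga(t+T)=\psi\ga(t)$ as nonlinear eigenvalues, and to count them by an integer valued function $N(T)$. Comparison with round spheres shows that $N$ grows from $0$ to $\infty$. It can jump only at an eigenvalue, which gives Theorem \ref{thm:existence}. If there is only one simple symmetric orbit, with period $\tau$ and mean index $\Delta$, then at every jump
\[
\Delta\,\frac{T}{\tau}-2(n+1)\ \leq\ 2N(T^-)\ \leq\ 2\,\frac{T}{\tau}.
\]
Hence $\Delta\leq 2$, which dynamical convexity forbids.

The ingredients are classical. Restricting the constrained action to trigonometric polynomials and applying the index of Fadell and Rabinowitz \cite{FR} is the method of \cite{Ra}, and our proof of Theorem \ref{thm:existence} is in essence that one with shifted frequencies. The function $N$ is an analogue of Givental's nonlinear Maslov index \cite{Giv}, which was extended to lens spaces in \cite{GKPS}. Playing a Lusternik-Schnirelmann count against the inequality $\Delta>2$ goes back to \cite{EH} (see also \cite[Chapter V]{Ek}), and it is also the last step in \cite{ALM}. What we add is the observation that the count and the one index estimate it requires can both be made \emph{before} passing to the limit in the degree of the polynomials. Thus no convexity, dual functional or local homology of degenerate orbits is needed.

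\vskip .3cm
\noindent{\bf Organization of the paper.}
Section \ref{sec:background} collects what we need about the Conley-Zehnder and Fadell-Rabinowitz indices. The function $N$ is constructed in Section \ref{sec:counting}. Section \ref{sec:existence} proves Theorem \ref{thm:existence} and Section \ref{sec:multiplicity} proves Theorem \ref{thm:multiplicity}.

\section{The Conley-Zehnder and Fadell-Rabinowitz indices}
\label{sec:background}

\subsection{Conventions}

Let $\alpha=f\lambda|_{S^{2n+1}}$ be $\psi$-invariant and put $H(z)=|z|^2/f(z/|z|)$, $H(0)=0$. Radial projection identifies the Reeb flow of $\alpha$, equivariantly, with the flow of $\dot z=i\nabla H(z)$ on $\Sigma=H^{-1}(1)$. The function $H$ is $\psi$-invariant and homogeneous of degree two. Away from the origin it is smooth with bounded Hessian $H''$, so $\nabla H$ is globally Lipschitz. Fix $0<a\leq b$ such that
\begin{equation}
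\label{eq:ab}
a|z|^2\leq 2H(z)\leq b|z|^2 .
\end{equation}
For curves we write $D=-i\,d/dt$, $(x,y)=\int_0^1\langle x,y\rangle\,dt$ and $\|x\|^2=(x,x)$. The \emph{Morse index} of a quadratic form is the largest real dimension of a subspace on which it is negative definite.

\subsection{The Conley-Zehnder index}
\label{sec:CZ}

This subsection is used only for Theorem \ref{thm:multiplicity}. Let $\Ga$ be a path in $\Sp(2d)$, $d\geq 1$, starting at the identity, and let $\nu(\Ga)$ be the dimension of the fixed space of its endpoint. The index $\mu(\Ga)$ is normalized so that $e^{i\beta t}$, $t\in[0,1]$, acting on $\C$, has index $2\lfloor\beta/2\pi\rfloor+1$ for $\beta\notin2\pi\Z$. As in \cite{ALM}, it is extended to degenerate paths by lower semicontinuity. The mean index is $\Delta(\Ga)=\lim\mu(\Ga^k)/k$, where $\Ga^k$ is the $k$-th iterate. We use the following standard facts; see \cite[Section 3]{SZ} and \cite{Lo}.
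\begin{itemize}
\item[(C1)] Non-degenerate paths with the same index are homotopic through non-degenerate paths.
\item[(C2)] Both $\mu$ and $\Delta$ are invariant under conjugation and additive under direct sums, and $\Delta(\Ga^k)=k\Delta(\Ga)$. Multiplying $\Ga$ by a loop of Maslov index $l$ adds $2l$ to $\Delta(\Ga)$.
\item[(C3)] $\Delta(\Ga)-d\leq\mu(\Ga)<\Delta(\Ga)+d$.
\end{itemize}
Here (C3) combines $\Delta-d\leq\mu\leq\Delta+d-\nu$, valid for all paths \cite[Theorem 10.1.2]{Lo}, with $|\mu-\Delta|<d$, valid when $\nu=0$ \cite[Lemma 3.4]{SZ}.

For a closed orbit $\ga$ of period $\tau$, the numbers $\mu(\ga)$ and $\Delta(\ga)$ are those of the path in $\Sp(2n)$ given by the linearized flow on the contact structure $\xi$, trivialized over a disk in $\Sigma$ spanning $\ga$. Let $\Phi(t)\in\Sp(2n+2)$ be the full linearized flow, so that $\dot\Phi=iH''(\ga)\Phi$ and $\Phi(0)=I$. It preserves the symplectic splitting $\C^{n+1}=\xi_z\oplus\operatorname{span}_\R\{z,i\nabla H(z)\}$ and, by homogeneity, the displayed frame of the second summand. This frame extends over the disk, so (C2) gives
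\begin{equation}
\label{eq:full}
\Delta(\ga)=\Delta(\Phi|_{[0,\tau]}).
\end{equation}

We also need the description of $\mu$ as a Morse index, due to Conley and Zehnder \cite{CZ} and, in the form below, to Fei and Qiu \cite{FQ}. We include the short proof. Let $V_m$ be the space of polynomials $w(t)=\sum_{|k|\leq m}e^{2\pi ikt}w_k$ with $w_k\in\C^d$. A continuous family $B(t)$, $t\in[0,1]$, of symmetric real linear maps of $\C^d$ determines a path $\Ga_B$ and a quadratic form $q_B$ by
\[
\dot\Ga_B=iB\Ga_B,\quad \Ga_B(0)=I,\qquad q_B(w)=(Dw-Bw,w).
\]

\begin{lemma}
\label{lem:linear}
Let $d\geq 2$. Given $B$, there is $\ep>0$ such that, for all large $m$, the Morse index of $q_{B-\ep}$ on $V_m$ is at least $d(2m+1)+\mu(\Ga_B)$.
\end{lemma}

\begin{proof}
The operator $D-B$ on loops has discrete spectrum. So for small $\ep>0$ the path $\Ga_{B-\ep}$ is non-degenerate, and its index is at least $\mu(\Ga_B)$ by semicontinuity. It therefore suffices to show that, if $\Ga_B$ is non-degenerate, then $q_B|_{V_m}$ has Morse index $d(2m+1)+\mu(\Ga_B)$ for large $m$.

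In a compact family of such $B$, all the forms $q_B|_{V_m}$ are non-degenerate once $m$ is large. Otherwise, unit vectors in their kernels would satisfy $\|Dw\|\leq\|Bw\|$, and a subsequence would converge uniformly to a nonzero loop with $Dw=Bw$ for some $B$ in the family. By (C1), with the homotopy smoothed, it is thus enough to check one example for each value of $\mu$.

On $\C$, the map $Bw=\beta w$ with $\beta\notin2\pi\Z$ gives Morse index $2(m+1+\lfloor\beta/2\pi\rfloor)=2m+1+\mu$. The map $Bw=\bar w$ has $\mu=0$ and gives Morse index $2m+1$, because $w(t)\mapsto iw(-t)$ reverses the sign of $q_B$. Direct sums of $d\geq2$ of these examples realize every value of $\mu$.
\end{proof}

\subsection{The Fadell-Rabinowitz index}

We use singular cohomology with rational coefficients. For an $S^1$-space $X$, the ring $\HH^*_{S^1}(X)=\HH^*(X\times_{S^1}ES^1)$ is an algebra over $\HH^*(BS^1)=\Q[u]$. Following \cite{FR}, set
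\[
\ind X=\inf\{k\geq0;\ u^k=0\text{ in }\HH^{2k}_{S^1}(X)\},
\]
so that $\ind\emptyset=0$. This index has three basic properties.
\begin{itemize}
\item[(I1)] If there is an equivariant map $X\to Y$, then $\ind X\leq\ind Y$.
\item[(I2)] If $X$ is the union of invariant open subsets $X_1,X_2$, then $\ind X\leq\ind X_1+\ind X_2$.
\item[(I3)] If $S^1$ acts linearly on $\C^k$ with nonzero weights, then $\ind(\C^k\setminus0)=\ind S^{2k-1}=k$.
\end{itemize}
The first is naturality. The second follows by lifting powers of $u$ to $\HH^*_{S^1}(X,X_1)$ and $\HH^*_{S^1}(X,X_2)$ and multiplying them. The third follows from the Gysin sequence, since the equivariant Euler class of $\C^k$ is $u^k$ times the product of the weights.

The next lemma is a finite dimensional case of the usual Morse index estimates for minimax critical points; cf.\ \cite{MP,Vi}.

\begin{lemma}
\label{lem:morse}
Let $F$ be an invariant $C^2$ function on a closed $S^1$-manifold $S$ and let $c<c'$ be regular values. Put $X=\{F\geq c\}$ and $Y=\{F\geq c'\}$. If $\ind Y<\ind X<\infty$, then $F$ has a critical point in $F^{-1}(c,c')$ with Morse index at most $\dim S+1-2\ind X$.
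\end{lemma}

\begin{proof}
Let $k=\ind X$. The class $u^{k-1}$ is nonzero on $X$ and zero on $Y$, so $\HH^{2k-2}_{S^1}(X,Y)\neq0$. Since $\HH^*_{S^1}(X,Y)$ is a module over $\HH^*_{S^1}(X)$, it is annihilated by $u^k$. Hence it contains a nonzero class of some degree $j\geq2k-2$ that is annihilated by $u$. The Gysin sequence
\[
\HH^{j+1}(X,Y)\longrightarrow\HH^{j}_{S^1}(X,Y)\xrightarrow{\ u\ }\HH^{j+2}_{S^1}(X,Y)
\]
shows that $\HH^{j+1}(X,Y)\neq0$.

Now forget the action and let $G$ be a smooth Morse function $C^2$-close to $F$. The values $c,c'$ stay regular along the segment from $F$ to $G$, so $(\{G\geq c\},\{G\geq c'\})$ is homeomorphic to $(X,Y)$. By Morse theory for $-G$, there is a critical point in $G^{-1}(c,c')$ where the Hessian of $G$ has $j+1\geq2k-1$ positive eigenvalues. As $G\to F$, these points accumulate at a critical point of $F$ in $F^{-1}(c,c')$ whose Hessian has at least $2k-1$ nonnegative eigenvalues.
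\end{proof}

\section{Twisted loops and the counting function}
\label{sec:counting}

\subsection{An eigenvalue problem}

Let $E$ be the Hilbert space of locally $L^2$ maps $x:\R\to\C^{n+1}$ with $x(t+1)=\psi x(t)$. The circle $S^1=\R/p\Z$ acts unitarily on $E$ by time shifts. If $e_0,\dots,e_n$ is the standard basis of $\C^{n+1}$, then the curves
\[
e_{jk}(t)=e^{i\omega_{jk}t}e_j,\qquad \omega_{jk}=2\pi(k+\ell_j/p),\qquad 0\leq j\leq n,\ k\in\Z,
\]
form a unitary basis of $E$ with $De_{jk}=\omega_{jk}e_{jk}$. The weight of the circle action on $e_{jk}$ is nonzero exactly when $\omega_{jk}\neq0$. Note that $\omega_{jk}>0$ exactly when $k\geq0$.

For $T>0$ let $K_T$ be the set of $C^1$ solutions $x\in E$ of
\[
Dx=T\,\nabla H(x),\qquad\|x\|=1.
\]
Along a solution $H$ is constant and positive. So, by homogeneity, the elements of $K_T$ are the curves
\begin{equation}
\label{eq:solutions}
x(t)=c\,\ga(Tt),\quad\text{where $\ga$ is an orbit on $\Sigma$ with }\ga(t+T)=\psi\ga(t)
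\end{equation}
and $c>0$ is determined by $\|x\|=1$. Such an orbit $\ga$ is $pT$-periodic and symmetric.

Let $E_m$ be the complex span of the $e_{jk}$ with $|k|\leq m$, let $P_m$ be the orthogonal projection onto $E_m$, and let $S_m$ be the unit sphere of $E_m$. Define the invariant function
\[
F_m:S_m\to\R,\qquad F_m(x)=\frac{(Dx,x)}{2h(x)},\qquad h(x)=\int_0^1H(x(t))\,dt .
\]
By \eqref{eq:ab}, we have $a\leq2h\leq b$ on $S_m$. A nonzero element of $E_m$ has isolated zeros and $H''$ is bounded, so dominated convergence shows that $h$ is $C^2$ on $E_m\setminus0$. Thus $F_m$ is $C^2$. The formula defining $F_m$ is homogeneous of degree zero, so its gradient in $E_m$ is tangent to $S_m$, and
\begin{equation}
\label{eq:gradient}
h(x)\,\nabla F_m(x)=Dx-F_m(x)\,P_m\nabla H(x).
\end{equation}
For the same reason, at a critical point $x$ the radial direction lies in the kernel of the Hessian in $E_m$. Differentiating \eqref{eq:gradient}, we see that the Morse index of $x$ is that of the form
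\begin{equation}
\label{eq:hessian}
v\mapsto\big(Dv-F_m(x)H''(x)v,\,v\big),\qquad v\in E_m.
\end{equation}

\begin{lemma}
\label{lem:compact}
Suppose that, along a sequence $m\to\infty$, points $x_m\in S_m$ satisfy $F_m(x_m)\to T>0$ and $\|\nabla F_m(x_m)\|\to0$. Then a subsequence converges uniformly to an element of $K_T$.
\end{lemma}

\begin{proof}
By \eqref{eq:gradient}, $\|Dx_m\|$ is bounded. By the Arzel\`a-Ascoli theorem, a subsequence converges uniformly to a continuous $x\in E$ with $\|x\|=1$. Then \eqref{eq:gradient} gives $Dx_m\to T\nabla H(x)$ in $L^2$. Hence $Dx=T\nabla H(x)$ weakly, and $x$ is $C^1$ since the right-hand side is continuous.
\end{proof}

\subsection{The counting function}

For $T>0$ put
\[
X_m^T=\{x\in S_m;\ F_m(x)\geq T\},\qquad N_m(T)=(n+1)(m+1)-\ind X_m^T,
\]
and define $N(T)=\liminf_{m\to\infty}N_m(T)$.

\begin{lemma}
\label{lem:growth}
The function $N$ is finite, integer valued and nondecreasing. It vanishes for small $T$ and tends to infinity with $T$.
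\end{lemma}

\begin{proof}
Monotonicity follows from (I1). For $s>0$, let $\rho(s)$ be the number of pairs $(j,k)$ with $0<\omega_{jk}<s$, and let $E_m^s$ be the span of the $e_{jk}\in E_m$ with $\omega_{jk}\geq s$. For large $m$ we have $\dim_\C E_m^s=(n+1)(m+1)-\rho(s)$.

Since $2h\leq b$, the unit sphere of $E_m^{bT}$ lies in $X_m^T$. Since $2h\geq a$, every $x\in X_m^T$ satisfies $(Dx,x)\geq aT$, so orthogonal projection maps $X_m^T$ to $E_m^{aT}\setminus0$. By (I1) and (I3),
\[
\rho(aT)\leq N_m(T)\leq\rho(bT)\quad\text{for large }m.
\]
Finally, $\rho$ vanishes near $0$ and tends to infinity.
\end{proof}

We write $N(T^\pm)$ for the one-sided limits, and say that $N$ \emph{jumps} at $T$ if $N(T^-)<N(T^+)$. By Lemma \ref{lem:growth}, $N$ jumps at arbitrarily large values of $T$.

\section{Proof of Theorem \ref{thm:existence}}
\label{sec:existence}

The theorem follows from the first part of the next proposition, which is the standard Lusternik-Schnirelmann deformation argument. The second part is used in Section \ref{sec:multiplicity}.

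\begin{proposition}
\label{prop:LS}
Let $T>0$.
\begin{itemize}
\item[(i)] If $K_T$ is empty, then $N(T^+)=N(T^-)$.
\item[(ii)] If $K_T$ is a single $S^1$-orbit, then $N(T^+)\leq N(T^-)+1$.
\end{itemize}
\end{proposition}

\begin{proof}
We first choose a linear map $\phi:E\to\C$ and a number $r>0$. In case (i) take $\phi=0$ and $r=1$. In case (ii) the elements of $K_T$ are non-constant curves, so their coefficient along some $e_{jk}$ with $\omega_{jk}\neq0$ is nonzero. Let $\phi$ be this coefficient and let $3r$ be the constant value of $|\phi|$ on $K_T$.

In both cases $\phi$ is $1$-Lipschitz, $|\phi|$ is invariant, and no point of $K_T$ has $|\phi|\leq2r$. By Lemma \ref{lem:compact}, there is $\eta>0$ such that, for all large $m$ and all $x\in S_m$,
\begin{equation}
\label{eq:PS}
|F_m(x)-T|\leq\eta\ \text{ and }\ |\phi(x)|\leq2r\quad\Longrightarrow\quad\|\nabla F_m(x)\|\geq\eta .
\end{equation}
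Take $0<\delta<\min\{T,\eta,\eta r/2\}$ and cover $X_m^{T-\delta}$ by its invariant open subsets
\[
A_1=\{|\phi|<r\}\quad\text{and}\quad A_2=\{\phi\neq0\}.
\]

We claim that the flow of $\nabla F_m$ at time $s_0=2\delta/\eta^2$ maps $A_1$ into $X_m^{T+\delta}$. If not, some flow line $x_s$ starting in $A_1$ has $T-\delta\leq F_m(x_s)<T+\delta$ for all $s\in[0,s_0]$. As long as $|\phi(x_s)|\leq2r$, we get from \eqref{eq:PS} that
\[
\frac{d}{ds}F_m(x_s)=\|\partial_sx_s\|^2\geq\eta\,\|\partial_sx_s\|\geq\eta^2 .
\]
So the length travelled is at most $2\delta/\eta<r$, and $|\phi(x_s)|$ never reaches $2r$. The estimate therefore holds on all of $[0,s_0]$ and gives $F_m(x_{s_0})\geq T+\delta$, a contradiction.

The flow is equivariant, so (I1) and (I2) yield $\ind X_m^{T-\delta}\leq\ind X_m^{T+\delta}+\ind A_2$, that is,
\[
N_m(T+\delta)\leq N_m(T-\delta)+\ind A_2 .
\]
In case (i) the set $A_2$ is empty. In case (ii) the map $\phi:A_2\to\C\setminus0$ shows that $\ind A_2\leq1$. Now let $m\to\infty$ and then $\delta\to0$.
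\end{proof}

Since $N$ jumps at some $T$, part (i) shows that $K_T\neq\emptyset$ for this $T$. By \eqref{eq:solutions} there is a symmetric closed orbit, and Theorem \ref{thm:existence} is proved.

\section{Proof of Theorem \ref{thm:multiplicity}}
\label{sec:multiplicity}

It remains to bound $N$ from below in terms of the mean index.

\begin{proposition}
\label{prop:index}
Suppose that $N$ jumps at $T$ and that $K_{T'}=\emptyset$ for all $T'\neq T$ near $T$. Then there is a simple symmetric closed orbit $\ga$, of period $\tau$, such that
\[
\Delta(\ga)\,\frac{T}{\tau}\leq2N(T^-)+2(n+1).
\]
\end{proposition}

\begin{proof}
Choose $\delta\in(0,T)$ such that $N(T\pm\delta)=N(T^\pm)$ and $K_{T'}=\emptyset$ for $0<|T'-T|\leq\delta$. By Lemma \ref{lem:compact}, $T\pm\delta$ are regular values of $F_m$ for large $m$. By the definition of $N$, for infinitely many $m$ we have
\[
N_m(T-\delta)=N(T^-)<N(T^+)\leq N_m(T+\delta).
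\]
For these $m$, Lemma \ref{lem:morse} provides a critical point $x_m$ of $F_m$ with $|F_m(x_m)-T|<\delta$ and Morse index at most
\begin{equation}
\label{eq:upper}
2(n+1)(2m+1)-2\big((n+1)(m+1)-N(T^-)\big)=2m(n+1)+2N(T^-).
\end{equation}
By Lemma \ref{lem:compact} and the choice of $\delta$, along a subsequence $F_m(x_m)\to T$ and $x_m$ converges uniformly to some $x\in K_T$. Write $x(t)=c\,\ga(Tt)$ as in \eqref{eq:solutions}, and let $\tau$ be the minimal period of $\ga$. Since $x$ avoids the origin,
\begin{equation}
\label{eq:uniform}
F_m(x_m)H''(x_m)\to TH''(x)\quad\text{uniformly in }t.
\end{equation}

Next we remove the twist. Put $L=\operatorname{diag}(2\pi\ell_j/p)$ and $U(t)=e^{itL}$. Then $w\mapsto Uw$ is an isometry from $V_m$ (with $d=n+1$) onto $E_m$, and $D(Uw)=U(D+L)w$. Set
\[
B(t)=T\,U(t)^{-1}H''(x(t))\,U(t)-L,
\]
and let $\ep$ be given by Lemma \ref{lem:linear}. By \eqref{eq:uniform}, for large $m$ the form \eqref{eq:hessian} at $x_m$, evaluated on $v=Uw$, is at most $q_B(w)+\ep\|w\|^2=q_{B-\ep}(w)$. So the Morse index of $x_m$ is at least $(n+1)(2m+1)+\mu(\Ga_B)$. Comparing with \eqref{eq:upper} and using (C3), we obtain
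\begin{equation}
\label{eq:mean}
\Delta(\Ga_B)\leq\mu(\Ga_B)+n+1\leq2N(T^-).
\end{equation}

Finally we compute $\Delta(\Ga_B)$. We have $\Ga_B(t)=U(t)^{-1}\Phi(Tt)$, where $\Phi$ is the linearized flow along $\ga$, because both sides solve the same initial value problem. The family $B$ is $1$-periodic, since $U(t+1)=\psi U(t)$ and $H''(\psi z)=\psi H''(z)\psi^{-1}$. Hence the same formula for $t\in[0,p]$ gives the $p$-th iterate of $\Ga_B$. On this interval $U$ is a loop of Maslov index $\sum_j\ell_j$, and $pT$ is a multiple of $\tau$. By (C2) and \eqref{eq:full},
\[
p\,\Delta(\Ga_B)=\frac{pT}{\tau}\,\Delta(\ga)-2\sum_{j=0}^n\ell_j\ \geq\ \frac{pT}{\tau}\,\Delta(\ga)-2p(n+1).
\]
Together with \eqref{eq:mean}, this proves the proposition.
\end{proof}

We can now prove Theorem \ref{thm:multiplicity}. By Theorem \ref{thm:existence} there is a simple symmetric closed orbit $\ga$, of period $\tau$, say. Suppose that it is the only one. By \eqref{eq:solutions}, each nonempty $K_T$ is a single $S^1$-orbit and satisfies $\ga(T)=\psi\ga(0)$. In particular, any two values of $T$ with $K_T\neq\emptyset$ differ by a multiple of $\tau$.

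By Proposition \ref{prop:LS}, the jumps of $N$ therefore have size one and are at least $\tau$ apart. Since $N$ vanishes near $0$, at every jump $T$ we have $N(T^-)\leq T/\tau$. Proposition \ref{prop:index} then gives
\[
\big(\Delta(\ga)-2\big)\,\frac{T}{\tau}\leq2(n+1).
\]
There are arbitrarily large such $T$, so $\Delta(\ga)\leq2$. By (C3) with $d=n$,
\[
\mu(\ga)<\Delta(\ga)+n\leq n+2,
\]
which contradicts dynamical convexity. \qed

\begin{remark}
Dynamical convexity entered only in the last line. We have thus shown, for an arbitrary $\psi$-invariant contact form, that if some simple symmetric closed orbit has $\Delta(\ga)>2$, and in particular if it has $\mu(\ga)\geq n+2$, then there is a second one. No condition on the other closed orbits is required.
\end{remark}

\end{document}
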